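# AdS Bubbles and Sharp Bounds on Entanglement Entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nishioka and Takayanagi found in examples that closed string tachyon condensation lowers the entanglement entropy, and they conjectured that the AdS bubble (AdS soliton) minimizes it. We prove the first statement for all static, homogeneous bubbles of non-positive energy obeying the null energy condition. The proof applies in every boundary dimension $d\ge3$ and to every region that wraps the circle. It also gives the optimal bound on the decrease in terms of the Casimir energy. Under the weak energy condition we prove the minimality conjecture for static bubbles, again for every such region. For the half space in $d=4$, no symmetry along the circle is needed. For time-dependent bubbles the conjecture is false: the entropy is unbounded below even at energies arbitrarily close to that of the AdS bubble. Finally we extend the agreement between supergravity and free Yang-Mills to the whole triangle of supersymmetric twists.

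## 1. Introduction

When D3-branes wrap a circle on which the fermions are anti-periodic, a winding tachyon appears in the infrared part of their near horizon geometry. Horowitz and Silverstein [1] proposed that its condensation ends in the AdS bubble [2,3]. The energetics of this proposal are now well understood. The conjecture of Horowitz and Myers [3] that the AdS bubble has the least energy was proved for homogeneous data in [4], and without symmetry by Brendle and Hung [5].

Much less is known about the entropy. Using the holographic formula [6], Nishioka and Takayanagi [7] showed that the entanglement entropy of a half space is smaller in the AdS bubble, and in its twisted versions, than in pure AdS. They proposed that this decrease is general. They also conjectured that the AdS bubble has the least entropy among solutions with the same symmetry, and tested this on part of a family of time-dependent bubbles.

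Later work treated other confining backgrounds [8], higher derivative corrections [9], other shapes [10] and Wilson lines [11], in each case for particular solutions. The standard monotonicity theorems [12,13,14] assume the full Poincaré symmetry, which the circle breaks. Entropic c-functions for flows across dimensions were studied in [15], but for confining circle compactifications the usual candidates are not monotonic [16]. We know of no proof of either proposal of [7], and of no counterexample.

Here we address both in Einstein gravity coupled to arbitrary matter. Take a four dimensional CFT on a circle of length $L$. Let $\Delta S$ be the entropy of a half space minus its value in pure AdS, and let $VL$ be the area of the entangling surface. Write the five dimensional Newton constant as $G_N=\pi/2N^2$, with unit AdS radius. For a static bubble with energy density $T_{00}\le0$ we will show that

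$$
-\frac{\pi N^2V}{4L}\ \le\ \Delta S\ \le\ -NVL\sqrt{\frac{|T_{00}|}{2}}\ . \tag{1.1}
$$

The upper bound uses the null energy condition, and the lower bound uses the weak energy condition. Each is saturated only by the AdS bubble. Both are special cases of bounds that hold for every $d\ge3$ and for regions of any shape that wrap the circle. Thus the AdS bubble has the largest entropy per unit length of the circle at a given Casimir energy density, and the smallest entropy at a given $L$.

Section 2 proves these bounds. Section 3 relaxes the symmetry: the lower bound in (1.1) survives arbitrary dependence on the circle coordinate, but fails once time dependence is allowed. Section 4 treats twisted bubbles and compares them with free Yang-Mills theory. Section 5 contains our conclusions.

## 2. Static AdS Bubbles and Entanglement Entropy

### 2.1 Static Bubble Solutions with Matter

The boundary is $R^{1,n}\times S^1$, with dimension $d=n+2\ge3$. We set the asymptotic AdS radius to one. By a *static bubble* we mean a smooth geometry with all the symmetries of the AdS bubble,

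$$
ds^2=d\rho^2+r(\rho)^2\Big(-dt^2+\sum_{i=1}^n dx_i^2\Big)+c(\rho)^2d\chi^2,\qquad \rho\ge0,\quad \chi\sim\chi+L . \tag{2.1}
$$

Smoothness at the tip requires

$$
r=r_0+O(\rho^2),\qquad c=\frac{2\pi}{L}\rho+O(\rho^3),\qquad r_0>0 . \tag{2.2}
$$

With a prime denoting $d/d\rho$, define

$$
\alpha=\frac{r'}{r},\quad \beta=\frac{c'}{c},\quad w=\beta-\alpha,\quad v=r^nc,\quad H=\frac{v'}{v}=n\alpha+\beta,\quad P=rH,\quad Q=rvw . \tag{2.3}
$$

Our asymptotic conditions are that $\alpha\to1$, that $c/r\to1$, and that $Q$ has a finite limit, which we write as $\frac d2\mu$.

Let $\varepsilon$ be $8\pi G_N$ times the energy density of the bulk matter, not counting the asymptotic cosmological constant. Let $\nu_\rho$ and $\nu_\chi$ be $8\pi G_N$ times the sum of the energy density and the pressure along $\rho$ and $\chi$, respectively. The Einstein equations are

$$
H'=-\beta w-\nu_\rho,\qquad w'=-(H+\alpha)w-\nu_\chi, \tag{2.4}
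$$

$$
H'=\frac{d(d-1)}2-\frac{d\,H^2+nw^2}{2(n+1)}-\varepsilon . \tag{2.5}
$$

The null energy condition (NEC) is $\nu_\rho,\nu_\chi\ge0$. It holds for gauge fields and for minimally coupled scalars with any potential. The weak energy condition (WEC) adds $\varepsilon\ge0$. It holds for the same fields if the potential stays at or above its asymptotic value. We always assume the NEC.

Equation (2.4) gives $(H/r)'=-(n\alpha^2+\beta^2+\nu_\rho)/r\le0$. Since $H$ is positive at large $\rho$, it is positive everywhere. Hence $v$ is a global radial coordinate, with range $(0,\infty)$ for every bubble.

### 2.2 Casimir Energy

The limit of $Q$ implies $c^2/r^2=1-\mu/r^d+\dots$, so the holographic stress tensor obeys $T_{00}+T_{\chi\chi}=-d\,\mu/16\pi G_N$. We allow no boundary sources other than flat Wilson lines. The stress tensor is then traceless, and Poincaré symmetry gives $T_{\chi\chi}=(d-1)T_{00}$. Therefore

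$$
T_{00}=-\frac{\mu}{16\pi G_N}. \tag{2.6}
$$

Pure AdS has zero energy, and the radiation emitted in its decay carries positive energy. The candidate endpoints of the decay thus have $\mu\ge0$.

We will compare a general bubble with the vacuum geometries

$$
B_\mu:\qquad ds^2=\frac{dr^2}{r^2f}+r^2\Big(-dt^2+\sum_i dx_i^2+f\,d\chi^2\Big),\qquad f=1-\frac{\mu}{r^d},\quad \mu\ge0 , \tag{2.7}
$$

all with period $L$. They have constant $Q=\frac d2\mu$, and $B_0$ is pure AdS. The AdS bubble is $B_{\mu_L}$, where

$$
\mu_L=r_L^d,\qquad r_L=\frac{4\pi}{d\,L}. \tag{2.8}
$$

For other positive $\mu$ the tip is conical, and $B_\mu$ is a smooth AdS bubble with the period of $\chi$ changed.

### 2.3 Entanglement Entropy

Let $A=A_0\times S^1$, where $A_0\subset R^n$ is any region with piecewise smooth boundary. Its entropy $S_A$ is $1/4G_N$ times the least area of a surface homologous to $A$ [6]. We cut off all geometries at the same large value $v=v_\infty$. The induced metrics then agree up to relative order $r^{-d}$.

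It is enough to consider $\chi$-independent surfaces. To see this, write the area as the total variation of the indicator function of the enclosed bulk region. Averaging this function over $\chi$ preserves the boundary condition and does not increase the total variation. By the coarea formula, some level set of the average has no larger area than the original surface.

A $\chi$-independent surface is a hypersurface $\Sigma$ in the coordinate space $(x,v)$, and it may end freely on $v=0$. Let $(m_x,m_v)$ and $d\Sigma$ be its Euclidean unit normal and area element in that space. The spatial metric is $r^2dx^2+dv^2/(vH)^2+c^2d\chi^2$, so

$$
{\rm Area}=L\int_\Sigma d\Sigma\,\sqrt{v^2m_v^2+\frac{|m_x|^2}{P(v)^2}}\ . \tag{2.9}
$$

The admissible $\Sigma$ are the same for all bubbles, and the geometry enters only through the function $P(v)$. *If $P_1(v)\ge P_2(v)$ for all $v$, then the entropy of every $A$ in the first geometry is at most that in the second.*

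For the half space $x_1>0$ the minimal surface is $x_1=0$, because projection along $x_1$ does not increase area. Let $V$ be the volume of $(x_2,\dots,x_n)$, and write $P_\mu$ for the function $P$ of $B_\mu$. Then

$$
\Delta S=\frac{VL}{4G_N}\int_0^\infty dv\Big(\frac1P-\frac1{P_0}\Big),\qquad \Delta S[B_\mu]=-\frac{VL}{4nG_N}\,\mu^{n/d}. \tag{2.10}
$$

The second formula follows from $dv/P_\mu=r^{n-1}dr$.

### 2.4 Upper Bound: Decrease of the Entropy

**(I)** *Let a static bubble obey the NEC and have $\mu\ge0$. Then for every $A=A_0\times S^1$,*

$$
S_A\le S_A[B_\mu]\le S_A[B_0]. \tag{2.11}
$$

*For the half space this gives*

$$
\Delta S\le-\frac{VL}{4nG_N}\big(16\pi G_N|T_{00}|\big)^{n/d}, \tag{2.12}
$$

*with equality only for the AdS bubble. In particular $\Delta S<0$, even if $T_{00}=0$.*

The second equation in (2.4) reads $Q'=-rv\nu_\chi\le0$, so $Q$ is never below its limit at infinity. With $q=Q/v=rw$, this says

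$$
q\ \ge\ q_\mu\equiv\frac{d\,\mu}{2v}\ \ge\ 0 . \tag{2.13}
$$

The first equation in (2.4) gives $P'=r(\alpha H-\beta w-\nu_\rho)$. Substituting $\alpha=(H-w)/(n+1)$ and $\beta=(H+nw)/(n+1)$, we find

$$
v\frac{dP}{dv}=\Phi(P,q)-\frac{r\nu_\rho}{H},\qquad \Phi(P,q)=\frac{1}{n+1}\Big(P-2q-\frac{nq^2}{P}\Big). \tag{2.14}
$$

For $q\ge0$, $\Phi$ is strictly decreasing in $q$. Hence $v\,dP/dv\le\Phi(P,q_\mu)$, while $P_\mu$ obeys the same relation with equality. The difference $D=P-P_\mu$ satisfies

$$
v\frac{dD}{dv}\le\frac{1}{n+1}\Big(1+\frac{nq_\mu^2}{PP_\mu}\Big)D .
$$

It follows that

$$
D\,v^{-\frac1{n+1}}\exp\Big(\frac{n}{n+1}\int_v^\infty\frac{q_\mu^2}{PP_\mu}\frac{dv}{v}\Big) \tag{2.15}
$$

is non-increasing in $v$. It tends to zero at infinity, because $Pv^{-1/(n+1)}=H(r/c)^{1/(n+1)}\to n+1$ in both geometries. Therefore $P\ge P_\mu$ everywhere. The same argument applied to the pair $B_\mu,B_0$ gives $P_\mu\ge P_0$. By (2.9) and (2.10), this proves (2.11) and (2.12).

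Equality in (2.12) forces $P\equiv P_\mu$, and then (2.14) forces $q\equiv q_\mu$. These two functions determine the metric through

$$
\frac{d\log(c/r)}{d\log v}=\frac qP,\qquad r^nc=v,\qquad d\rho=\frac{r\,dv}{vP}, \tag{2.16}
$$

together with $c/r\to1$. The geometry is thus $B_\mu$, and smoothness of the tip requires $\mu=\mu_L$.

### 2.5 Lower Bound: Minimality of the AdS Bubble

**(II)** *Let a static bubble obey the WEC, with either sign of $\mu$. Then for every $A=A_0\times S^1$,*

$$
S_A\ge S_A[B_{\mu_L}]. \tag{2.17}
$$

*For the half space, $\Delta S\ge-VL\,r_L^n/4nG_N$, with equality only for the AdS bubble.*

We need to show that $P\le P_{\mu_L}$. We bound the factors $r$ and $H$ separately, comparing at first at equal values of $c$. Let $\bar r(c)$, $\bar H(c)$ and $\bar w(c)$ be the values of $r$, $H$ and $w$ in the AdS bubble, as functions of $c\in(0,\infty)$. By (2.7) and (2.4),

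$$
c^2=\bar r^2-\frac{r_L^d}{\bar r^{\,n}},\qquad \frac{d\bar H}{d\log c}=-\bar w,\qquad 0<\bar w<\bar H . \tag{2.18}
$$

So $\bar r$ increases with $c$, and $\bar H$ decreases.

We start with $r$. Introduce $Y=(n\alpha+2\beta)/d$, which also equals $(H+nw/d)/(n+1)$. Equations (2.4) and (2.5) imply

$$
Y'+wY=-\frac{\nu_\rho+\frac nd\nu_\chi}{n+1},\qquad \nu_\rho-\varepsilon=\frac{d(n+1)}2(\alpha Y-1). \tag{2.19}
$$

The first relation says that $U=cY/r$ is non-increasing. By (2.2) it equals $r_L/r_0$ at the tip, and it tends to $1$ at infinity. Hence

$$
U\ge1,\qquad r_0\le r_L . \tag{2.20}
$$

For neutral scalar matter, the double Wick rotation of $r_0\le r_L$ is the bound on the entropy of black branes obtained in [17].

Next consider $M=r^nc^2(Y^2-1)$. Using both relations in (2.19), together with $d\,Y-2w=d\,\alpha$, we obtain

$$
M'=r^nc^2Y\big[d\,(Y^2-1)+2Y'\big]=-\frac{2r^nc^2Y}{n+1}\Big(\varepsilon+\frac nd\nu_\chi\Big)\le0 . \tag{2.21}
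$$

At the tip $M=r_0^nr_L^2\le r_L^d$. On the other hand, $M=r^dU^2-r^nc^2\ge r^d-r^nc^2$. Thus $c^2\ge r^2-r_L^d/r^n$, which by (2.18) means

$$
r\le\bar r(c). \tag{2.22}
$$

We turn to $H$. The bound needed here is a quasi-local form of the Horowitz-Myers inequality (compare [4,5]), and we derive it directly. By (2.18), $\bar H(c(\rho))$ has $\rho$-derivative $-\beta\bar w$. Subtracting from (2.5) the same equation for the AdS bubble gives

$$
(H-\bar H)'=-\varepsilon-\frac{n(w-\bar w)^2}{2(n+1)}-\frac{d\,(H+\bar H)-2\bar w}{2(n+1)}\,(H-\bar H). \tag{2.23}
$$

The last fraction is positive, so $H-\bar H$ decreases wherever it is positive. Near the tip, both $H$ and $\bar H$ equal $2\pi/(Lc)+O(c)$, so their difference starts from zero. Therefore

$$
H\le\bar H(c). \tag{2.24}
$$

Finally fix $v$, and let $c_*$ be the value of $c$ in the AdS bubble at this $v$. By (2.22),

$$
\bar r(c_*)^nc_*=v=r^nc\le\bar r(c)^nc ,
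$$

so $c\ge c_*$. It follows that $r=(v/c)^{1/n}\le\bar r(c_*)$ and that $H\le\bar H(c)\le\bar H(c_*)$. Multiplying these gives $P\le P_{\mu_L}$, which proves (2.17).

Equality for the half space requires $P\equiv P_{\mu_L}$. Then $r$, $c$ and $H$ all take their AdS bubble values at every $v$, so the two metrics coincide.

For $d=4$, results (I) and (II) give (1.1). Together they also imply $\mu\le\mu_L$, which is the Horowitz-Myers bound. For these geometries, that bound therefore splits into two sharp inequalities with the entropy in the middle.

### 2.6 Role of the Weak Energy Condition

The NEC alone gives no lower bound. Fix $\mu>0$. Since $\Phi$ is homogeneous, $P^{(\lambda)}=\lambda P_{\mu/\lambda}$ solves $v\,dP/dv=\Phi(P,q_\mu)$ for every $\lambda>0$. These solutions cannot cross, so they increase with $\lambda$.

Let $\lambda(v)$ decrease smoothly from $2$ for $v\le v_1$ to $1$ for $v\ge2v_1$. Define a metric by (2.16), with $P=P^{(\lambda(v))}(v)$ and $q=q_\mu$. It has $\nu_\chi=0$, and (2.14) shows that $\nu_\rho\ge0$.

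The part $v\le v_1$ is a rescaled AdS bubble. Its tip is smooth for a period $L$ that has a finite, non-zero limit as $v_1\to\infty$. Meanwhile $P\ge P_0$ everywhere and $P\ge2P_0$ for $v\le v_1$, so (2.10) gives $\Delta S\to-\infty$. A bounded rescaling of the boundary coordinates keeps $L$ fixed along this family.

## 3. Bubbles with Less Symmetry

### 3.1 Non-uniform Bubbles

We now take $d=4$ and keep only the Poincaré symmetry:

$$
ds^2=r^2(-dt^2+dx_1^2+dx_2^2)+ds_X^2 . \tag{3.1}
$$

Here $X$ is a smooth, complete, connected, oriented surface of any finite genus with one end, and $r>0$ is a smooth function on $X$. On the end we write $ds_X^2=d\rho^2+c(\rho,\chi)^2d\chi^2$. We require $re^{-\rho}-1$ and $ce^{-\rho}-1$ to be $o(e^{-2\rho})$, together with their first two derivatives in $\rho$ and $\chi$. The minimal surface for the half space is still $x_1=0$, so

$$
\Delta S=\frac{V}{4G_N}\liminf_{r_\infty\to\infty}\Big(\int_{r<r_\infty}r\,dA-\frac{Lr_\infty^2}{2}\Big). \tag{3.2}
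$$

**(III)** *Every such geometry obeying the WEC has $\Delta S\ge-\pi N^2V/4L$, which is the value for the AdS bubble.*

As in the two dimensional step of [5], the proof rests on a Gauss-Bonnet argument. Here we integrate a vector field adapted to the entropy.

We may assume that the critical points of $r$ are non-degenerate. This can be arranged by a $C^2$-small change of $r$ on a compact set, and the resulting errors in the integrals below vanish as the change is removed.

Let $K$ be the Gauss curvature of $X$. For a unit vector $u$ on $X$, write $r_{uu}$ for the Hessian of $r$ along $u$. The Einstein equations give

$$
\varepsilon=6+K-\frac{2\nabla^2r}{r}-\frac{|\nabla r|^2}{r^2},\qquad
\nu_u=K+\frac{\nabla^2r-3r_{uu}}{r}+\frac{2|\nabla r|^2}{r^2}, \tag{3.3}
$$

and the WEC makes both non-negative. Away from the critical points, let $e=\nabla r/|\nabla r|$, let $\tau$ be a unit vector orthogonal to $e$, and set

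$$
W=e\,(\nabla\cdot e)-\nabla_ee+\frac{\nabla r}{r}. \tag{3.4}
$$

For any unit vector field on a surface, the first two terms have divergence $-K$. Their flux through a closed curve is the total rotation of $e$ relative to parallel transport. Thus

$$
\nabla\cdot W=-K+\frac{\nabla^2r}{r}-\frac{|\nabla r|^2}{r^2},\qquad W\cdot\nabla r=r_{\tau\tau}+\frac{|\nabla r|^2}{r},
$$

and the flux of $W$ out of a small circle around a critical point $p$ tends to $2\pi\,{\rm ind}(p)$. Comparing with (3.3), we find three identities:

$$
\nabla\cdot W=2-\frac{\varepsilon+\nu_e+\nu_\tau}{3},\qquad
\nabla\cdot(rW)=r\Big(4-\frac{2\varepsilon+\nu_\tau}{3}\Big),\qquad
\nabla\cdot\frac Wr=-\frac{2\nu_e+\nu_\tau}{3r}. \tag{3.5}
$$

Let $r_0=\min_Xr$ and $g(z)=z+r_0^2/z$. The last two identities give $\nabla\cdot(g(r)W)\le4r$.

Integrating this directly would not suffice, because local maxima of $r$ contribute with the wrong sign. We therefore flatten them first. Define

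$$
\hat r(p)=\sup_\gamma\ \min_\gamma r , \tag{3.6}
$$

where $\gamma$ runs over paths from $p$ to infinity. Then $r_0\le\hat r\le r$, with $\hat r=r$ near infinity. The set $E_z=\{\hat r>z\}$ is the unbounded component of $\{r>z\}$. By attaching a short geodesic to a path, one sees that $\hat r$ is locally Lipschitz, and that it is locally constant where $\hat r<r$.

We claim that

$$
\nabla\cdot\big(g(\hat r)W\big)\le4r\qquad\text{almost everywhere.} \tag{3.7}
$$

Where $\hat r=r$, the two gradients agree almost everywhere, and this is the previous inequality. Where $\hat r<r$, the first identity in (3.5) bounds the left side by $2g(\hat r)\le4\hat r\le4r$.

Now integrate (3.7) over $r<r_\infty$, with small discs around the critical points removed. The outer boundary has length $Lr_\infty(1+o(r_\infty^{-2}))$, and on it $W\cdot e=2+o(r_\infty^{-2})$. Hence

$$
4\int_{r<r_\infty}r\,dA\ \ge\ 2L(r_\infty^2+r_0^2)-2\pi\sum_p{\rm ind}(p)\,g(\hat r(p))+o(1). \tag{3.8}
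$$

Let ${\rm Eul}$ denote the Euler number. By the Poincaré-Hopf theorem, the indices in $E_z$ add up to ${\rm Eul}(E_z)$ for every regular value $z$ of $r$. Therefore

$$
\sum_p{\rm ind}(p)\,g(\hat r(p))=g(r_0)\,{\rm Eul}(X)+\int_{r_0}^\infty dz\,\frac{dg}{dz}\,{\rm Eul}(E_z). \tag{3.9}
$$

For regular $z>r_0$, the surface $E_z$ is connected and has at least one boundary circle besides the circle at infinity. So ${\rm Eul}(E_z)\le0$. Also $dg/dz\ge0$ and ${\rm Eul}(X)\le1$, so (3.9) is at most $2r_0$. We conclude that

$$
\frac{4G_N}{V}\Delta S\ \ge\ \frac{Lr_0^2}{2}-\pi r_0\ \ge\ -\frac{\pi^2}{2L},
$$

which is (III).

### 3.2 Time-dependent Bubbles

The conjecture was tested in [7] on the time-symmetric initial data of [1],

$$
ds^2=\frac{dr^2}{r^2fF}+r^2(f\,d\chi^2+dx_1^2+dx_2^2),\qquad f=1-\frac{r_0^4}{r^4},\qquad F=1+\frac{b}{3r^4-r_0^4}. \tag{3.10}
$$

These are smooth when $r_0^2+b/2r_0^2=\pi^2/L^2$. The entropy of the half space is $\frac{VL}{4G_N}\int_{r_0}r\,dr/\sqrt F$. Differentiating at fixed $L$ gives

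$$
\frac{d\Delta S}{db}\Big|_{b=0}=\frac{VL}{16G_Nr_L^2}\Big(1-\frac{\log(2+\sqrt3)}{2\sqrt3}\Big)>0 . \tag{3.11}
$$

This agrees with the check in [7], which covered $b>0$. But it also shows that small negative $b$ violates the conjecture. In fact the failure is much stronger.

**(IV)** *Let $d\ge4$ and fix $L$. There are smooth, time-symmetric vacuum data, with all the spatial symmetries of the AdS bubble, whose energy density is arbitrarily close to that of the AdS bubble and whose $\Delta S/V$ is arbitrarily negative. It can also be made arbitrarily positive.*

Write the slice as

$$
\frac{ds^2}{Z(s)}+e^{2s+2\varphi(s)}\sum_idx_i^2+e^{2s-2n\varphi(s)}d\chi^2 , \tag{3.12}
$$

where $s$ is now a radial coordinate and $v=e^{(n+1)s}$. The only constraint is (2.5) with $\varepsilon=0$. With a dot denoting $d/ds$, it is the linear equation

$$
\dot Z=d-(d+n\dot\varphi^2)Z . \tag{3.13}
$$

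Equivalently, $m=(n+1)e^{d\,s}(Z-1)$ obeys

$$
\dot m=-n(n+1)\,e^{d\,s}\dot\varphi^2Z . \tag{3.14}
$$

We may choose $\varphi$ freely. The static slice of $B_\mu$ is a solution $(\varphi_\mu,Z_\mu)$ with $\varphi_\mu,\dot\varphi_\mu=O(e^{-d\,s})$ and $m=\mu+O(e^{-d\,s})$.

Let $\psi\ge0$ be a non-zero smooth function supported in $[1,2]$. Let $\vartheta$ be a smooth step rising from $0$ to $1$ on $[0,1]$. For small $\delta$, large $\sigma$ and $\mu\in[\mu_L/2,2\mu_L]$, take

$$
\varphi=\varphi_{\mu_L}+\eta+\vartheta(s-3\sigma)(\varphi_\mu-\varphi_{\mu_L}),\qquad
\eta=\frac{\delta}{\sqrt\sigma}\,e^{-d\,s/2}\,\psi(s/\sigma). \tag{3.15}
$$

Set $Z=Z_{\mu_L}$ for $s\le\sigma$, so that the tip is smooth with period $L$, and continue $Z$ by (3.13). That equation keeps $0<Z\le2$ for $s\ge\sigma$.

Since $\int e^{d\,s}\dot\eta^2ds=O(\delta^2)$, equation (3.14) gives

$$
|m(s)-\mu_L|\le C(\delta^2+e^{-d\,\sigma})\qquad(s\ge\sigma), \tag{3.16}
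$$

with $C$ independent of $\delta$, $\sigma$ and $\mu$. The continuous map $\mu\mapsto m(\infty)$ therefore sends $[\mu_L/2,2\mu_L]$ into itself. We choose $\mu$ to be a fixed point.

For $s\ge3\sigma+1$, the functions $Z$ and $Z_\mu$ solve the same linear equation and have the same $m(\infty)$, so they are equal. The data are thus exactly those of $B_\mu$ near the boundary. By local existence and finite propagation speed, they evolve for a finite time with the same flat boundary metric. Their energy density is (2.6), with $|\mu-\mu_L|$ bounded by (3.16).

The entropy of the half space is $\frac{VL}{4G_N}\int e^{ns-\varphi}Z^{-1/2}ds$. For $s\ge\sigma$, the quantities $Z-1$, $\varphi-\eta$ and $\eta^2$ are all $O(e^{-d\,s})$, uniformly in $\sigma$. Hence

$$
\Delta S-\Delta S[B_{\mu_L}]=-\frac{VL}{4G_N}\Big[\delta\sqrt\sigma\int_1^2du\,\psi(u)\,e^{(d-4)\sigma u/2}+O(e^{-2\sigma})\Big]. \tag{3.17}
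$$

Fix $\delta\neq0$ as small as we like and let $\sigma\to\infty$. For $d\ge4$ the right side diverges, with the sign opposite to that of $\delta$. This proves (IV).

## 4. Twisted AdS Bubbles

### 4.1 Entanglement Entropy: Gravity Side

Bubbles with one and two twists were analyzed in [7], and supersymmetric ones were later studied in [18,19]. We treat three twists. The double Wick rotation of the R-charged black brane [20] is, in five dimensions,

$$
ds^2=\mathcal H^{1/3}\Big(\frac{dy^2}{\mathcal F}+y^2(-dt^2+dx_1^2+dx_2^2)\Big)+\frac{\mathcal F}{\mathcal H^{2/3}}d\chi^2,\qquad A^i=\frac{\sqrt\mu\,l_i}{y^2-l_i^2}d\chi , \tag{4.1}
$$

where $\mathcal H=\prod_{i=1}^3(1-l_i^2/y^2)$ and $\mathcal F=y^2\mathcal H-\mu/y^2$.

Let $y_H$ be the largest zero of $\mathcal F$. Put $\xi_i=(1-l_i^2/y_H^2)^{-1}\ge1$, and let $e_1,e_2,e_3$ be the elementary symmetric polynomials of the $\xi_i$. Smoothness fixes the period and the twists $2\pi\zeta_i=LA^i_\chi(y_H)$:

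$$
L=\frac{2\pi\sqrt{e_3}}{y_H(e_1-1)},\qquad \zeta_i=\frac{\sqrt{\xi_i(\xi_i-1)}}{e_1-1},\qquad \mu=\frac{y_H^4}{e_3}. \tag{4.2}
$$

The area of $x_1=0$ is $VL\int y\,dy$. In [7] this integral was cut off at a fixed value of $y$. The warp factor, however, is $r^2=y^2\mathcal H^{1/3}$, so fixing the induced metric requires $y^2=r_\infty^2+\frac13\sum_il_i^2+o(1)$. This shift changes the finite term, and we obtain

$$
\Delta S=-\frac{\pi N^2V}{3L}\,\frac{e_2}{(e_1-1)^2},\qquad T_{00}=-\frac{2\pi^2N^2}{L^4}\,\frac{e_3}{(e_1-1)^4}. \tag{4.3}
$$

The matter obeys the NEC, so (I) shows that these bubbles have no more entropy than pure AdS for every wrapped region. As a check, the upper bound in (1.1) becomes $e_2^2\ge9e_3$. This follows from $e_2^2\ge3e_1e_3$ and $e_1\ge3$.

The scalars have negative mass squared, so (II) does not apply in general. The lower bound in (1.1) nevertheless holds for this family, since $e_2\le e_1^2/3\le\frac34(e_1-1)^2$.

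The supersymmetric limit is $e_1\to\infty$ at fixed $L$, with $\xi_i/e_1\to\zeta_i$. Then $\sum_i\zeta_i=1$, $T_{00}=0$, and

$$
\Delta S^{gravity}=-\frac{\pi N^2V}{3L}(\zeta_1\zeta_2+\zeta_2\zeta_3+\zeta_3\zeta_1). \tag{4.4}
$$

### 4.2 Entanglement Entropy: Free Yang-Mills Analysis

In the conical method, a minimally coupled real scalar with twist $e^{2\pi i\theta}$, $0\le\theta\le1$, contributes the finite term [7]

$$
\frac{\pi V}{6L}\Big(\theta^2-\theta+\frac16\Big). \tag{4.5}
$$

We keep the curvature couplings of the conformal theory, which were omitted in [7]. Relative to (4.5), a conformally coupled scalar then has weight $0$, a Weyl fermion has weight $1$, and a gauge field with its contact term has weight $-4$ [21,22].

Take $\zeta_i\ge0$ with $\sum_i\zeta_i\le1$, and trivial gauge holonomy. The gauge field has $\theta=0$. The four Weyl fermions have $\theta=\frac12(1+\zeta_1\pm\zeta_2\pm\zeta_3)$, up to $\theta\to1-\theta$. Their values of $\theta^2-\theta+\frac16$ add up to $\sum_i\zeta_i^2-\frac13$. For $U(N)$ we get

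$$
\Delta S^{freeYM}=-\frac{\pi N^2V}{6L}\big(1-\zeta_1^2-\zeta_2^2-\zeta_3^2\big). \tag{4.6}
$$

This vanishes for the periodic theory, $\zeta=(1,0,0)$, so no further subtraction is needed. At $\zeta_i=0$ it reproduces the ratio $2/3$ of [7].

When $\sum_i\zeta_i=1$ we have $1-\sum_i\zeta_i^2=2\sum_{i<j}\zeta_i\zeta_j$. Thus *(4.4) and (4.6) coincide on the whole supersymmetric triangle*. The agreement found in [7] concerns the edge $\zeta_3=0$, where the prescriptions used there make both sides three times larger.

A likely explanation is that supersymmetry ties the induced three dimensional Einstein term to a Chern-Simons term [23]. We have only compared the two limits of the coupling, and do not claim a proof at intermediate coupling.

## 5. Conclusions and Discussions

We have shown that the decrease of entropy observed in [7] follows from the null energy condition and the sign of the Casimir energy. It holds for every region that wraps the circle, and the Casimir energy fixes its minimal size.

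The minimality conjecture of [7] is true for static bubbles obeying the weak energy condition. For the half space in $d=4$ it remains true for any genus and any dependence on the circle coordinate. It fails under the null energy condition alone, and it fails for time-dependent bubbles even in vacuum. In this last respect the entropy differs from the energy. A gravitational wave changes the energy at second order in its amplitude, but changes the entropy at first order.

Our bounds concern classical Einstein gravity in $d+1$ dimensions. They apply to ten dimensional backgrounds that reduce to this form, such as those of section 4. We have not treated general ten dimensional geometries, or quantum and higher derivative corrections. It would also be interesting to derive (2.12) from properties of the boundary theory.
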